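\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,a4wide,hyperref}

\newcommand{\RE}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\YY}{\mathbb Y}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W_2}
\newcommand{\cost}{\mathsf c}
\newcommand{\emp}{\mathsf L}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
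\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[LDP for tensor programs and trained deep networks]{LDP for tensor programs and for deep neural networks trained by gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle (LDP) for wide Gaussian neural networks of any depth, trained by gradient descent or stochastic gradient descent in the feature-learning regime. It describes jointly the predictor and the covariance kernels of all layers, as continuous functions of the inputs, over any fixed number of steps. It holds for smooth activations at every step size, and for ReLU networks with biases at every step size outside a countable set. We deduce it from an LDP for tensor programs, that is, computations which apply Gaussian matrices and their transposes repeatedly and adaptively. This second result also covers approximate message passing. The rate function is the lower semicontinuous envelope of a sum of relative entropies minus a quadratic term, which accounts for the transposes.
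\end{abstract}

\maketitle

\section{Introduction}

The typical behavior of a very wide neural network is well understood. At initialization, the covariance kernels of the hidden layers concentrate and the output is close to a Gaussian process \cite{Han}. Under gradient descent, the limit depends on the parametrization. In the lazy regime the kernels do not move \cite{JGH}. In the mean-field, or maximal update, parametrization they follow a deterministic evolution that depends on the data. For deep networks, this evolution was identified by Yang and Hu \cite{YH} through the law of large numbers for tensor programs \cite{Y3}. Bordelon and Pehlevan \cite{BP} derived it from dynamical mean-field theory.

Large deviations of deep networks have so far been established at initialization and for Bayesian posteriors. Finite input sets are treated in \cite{MPT,Vog}. Andreis, Bassetti and Hirsch \cite{ABH} proved a functional LDP for the covariance process, and Macci et al.\ \cite{MPPTT} proved a functional LDP for all Lipschitz activations. These proofs rest on the fact that the kernels form a Markov chain in the depth.

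A single gradient step destroys this structure. Backpropagation applies the transposes of the matrices used in the forward pass, and later steps apply the same matrices to vectors that depend on them. Both \cite{ABH} and \cite{MPPTT} point to training as an open direction, and \cite{MPPTT} also raises the question of tensor programs. The result for trained networks that they refer to, by Hirsch and Willhalm \cite{HW}, concerns one hidden layer, where no large random matrix is present.

In this paper we prove an LDP for tensor programs, with transposes and reuse of the matrices. We apply it to deep networks trained for an arbitrary fixed number of steps, which is the regime of \cite{YH}.

The starting point is Gaussian conditioning, which represents the result of the computation as a function of empirical measures of independent Gaussian vectors. The contraction principle does not apply to this function, which is discontinuous for three reasons. First, a single neuron of size $\sqrt N$ has probability $e^{-O(N)}$ and is invisible in the weak topology, yet it changes the kernels by order one. Because of the products $\s'(h)z$ in backpropagation, its effect is sensitive to perturbations that vanish with $N$. Second, the representation divides by Gram--Schmidt residuals, which can degenerate. Third, the derivative of the ReLU has a jump.

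We show that the formula suggested by the contraction principle is nevertheless correct after lower semicontinuous regularization. The main step turns a rare event at finite width into an \emph{exact} infinite-width solution, with almost the same output and at most the same exponential cost. For smooth nonlinearities, we average over configurations whose order parameters agree up to a high power of $1/N$. For the ReLU, we use homogeneity to move exceptional neurons to infinity. In both cases, degenerate residuals are handled by a monotonicity property of the cost, which holds because the cost does not depend on the order in which the matrices are explored.

The paper makes three contributions.
\begin{enumerate}
\item \textbf{Theorem~\ref{thm:main}} is an LDP for tensor programs with an explicit rate function. It needs no non-degeneracy assumption on the Gram matrices. \textbf{Corollary~\ref{cor:sanov}} is its version for empirical measures.
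\item \textbf{Theorem~\ref{thm:net}} is a functional LDP for the covariance process and the predictor of a trained deep network. \textbf{Corollary~\ref{cor:ntk}} treats the neural tangent kernel.
\item \textbf{Proposition~\ref{prop:dual}} reduces the rate function of a smooth program to a finite-dimensional saddle-point problem, and \textbf{Proposition~\ref{prop:LLN}} gives exponential concentration.
\end{enumerate}

Section~\ref{sec:model} introduces the network and the programs. Section~\ref{sec:ldp} states the LDP for programs and compares it with earlier work, and Section~\ref{sec:net} applies it to training. The tools are listed in Section~\ref{sec:ingr}, used in Section~\ref{sec:main} and proved in Section~\ref{sec:add}. The appendix collects the standard facts that we quote, together with the notation.

\section{The trained network and tensor programs}\label{sec:model}

We write $|\cdot|$ for the Euclidean norm, and $\ip\cdot\cdot$, $\|\cdot\|$ for the scalar product and the norm in $L^2$ of a probability space. A layer of $n$ neurons carries the uniform probability measure. Hence $\ip uv=n^{-1}\sum_iu_iv_i$ on $\RE^n$, and the adjoint of $A\in\RE^{n'\times n}$ is $A^*=(n/n')A^\top$.

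\subsection{Fully connected networks under gradient descent}

Fix a depth $L\ge1$ and a compact set of inputs $\UU\subset\RE^{N_0}$. With $\varphi^0(\bx)=\bx$, the network is
\[
h^{(\ell)}(\bx)=\frac{W^{(\ell-1)}\varphi^{\ell-1}(\bx)}{\sqrt{N_{\ell-1}}}+B^{(\ell)}\in\RE^{N_\ell},\qquad
\varphi^\ell(\bx)=\s\big(h^{(\ell)}(\bx)\big),\qquad
f(\bx)=\frac{W^{(L)}\varphi^L(\bx)}{N_L}\in\RE^D,
\]
where $\ell=1,\dots,L$. The factor $1/N_L$ is the mean-field scaling of the output.

Fix training inputs $\bx_1,\dots,\bx_P\in\UU$, a number of steps $T$ and a step size $\eta>0$. At time $t=0,\dots,T-1$ we make a gradient step on a loss $\CL_t(f(\bx_1),\dots,f(\bx_P))$. The labels and the choice of a minibatch are part of $\CL_t$. The learning rate is $\eta N_\ell$ for $W^{(\ell-1)}$ and $B^{(\ell)}$, and it is $\eta N_L$ for $W^{(L)}$. This is the maximal update parametrization of \cite{YH}. A subscript $t$ denotes the value after $t$ steps.

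The \emph{covariance process} of the trained network is
\[
\CK^{\ell+1}_{s,t}(\bx,\bx'):=\lambda_\ell^{-1}\ip{\varphi^\ell_s(\bx)}{\varphi^\ell_t(\bx')},\qquad \ell=1,\dots,L,\quad 0\le s,t\le T,
\]
with $\lambda_\ell$ as below. For $s=t=0$ and zero biases, it is the process studied in \cite{ABH}. We always assume the following.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \textbf{Gaussian initialization}: the initial parameters are independent. The entries of $W_0^{(\ell)}$ have law $\CN(0,\lambda_\ell^{-1})$ and those of $B_0^{(\ell)}$ have law $\CN(0,b_\ell)$, where $\lambda_\ell>0$ and $b_\ell\ge0$.
\item\label{H2} \textbf{Proportional widths}: $N_0$ and $D$ are fixed, and $N_\ell/N\to m_\ell\in(0,\infty)$ for $\ell=1,\dots,L$.
\end{enumerate}
We also assume one of the next two hypotheses.
\begin{enumerate}[label=(H\arabic*),start=3]
\item\label{H3} \textbf{Smooth case}: $\s$ has a bounded Lipschitz derivative, and each $\CL_t$ has a locally Lipschitz gradient.
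\item\label{H4} \textbf{ReLU case}: $\s(x)=\max(x,0)$, with $\s'=\mathbf 1_{(0,\infty)}$ in the chain rule. All $b_\ell$ are positive, and each $\CL_t$ is real analytic.
\end{enumerate}
Hypothesis \ref{H3} covers the hyperbolic tangent, softplus, GELU and SiLU. Both hypotheses allow the quadratic and cross-entropy losses.

\subsection{Tensor programs}

The following is a version of the formalism of \cite{Y3}. Every vector has a \emph{type} $\ell\in\{1,\dots,L\}$. A \emph{program} $\pi$ starts from finitely many \emph{initial vectors} and finitely many matrices $A$. Each matrix has a source type $\mathrm s(A)$ and a target type $\mathrm t(A)$, which may coincide. For $A^*$ the two are exchanged. The program is a finite list of instructions, each of which creates a vector or a scalar:
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} a vector $Mu$, where $M$ is some $A$ or $A^*$, and $u$ is an earlier vector of the source type of $M$;
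\item\label{I2} a vector $\psi(\bu;\theta)$ of type $\ell$, computed coordinatewise;
\item\label{I3} a scalar, equal to the average of the coordinates of $\psi(\bu;\theta)$.
\end{enumerate}
Here $\bu$ lists the earlier vectors of one type $\ell$, and $\theta$ lists the earlier scalars. Put $p=1$ in \ref{I2} and $p=2$ in \ref{I3}. Each $\psi$ is a Borel function with $\psi(\bu;\theta)=O((1+|\bu|)^p)$ for fixed $\theta$.

\begin{definition}
A program is \emph{smooth} if for every $\varrho$ there is $C$ such that, for all its functions $\psi$ and all $|\theta|,|\theta'|\le\varrho$,
\begin{align}
|\psi(\bu;\theta)|&\le C(1+|\bu|)^p,\label{growth}\\
|\psi(\bu;\theta)-\psi(\bu';\theta')|&\le C(1+|\bu|+|\bu'|)^C\big(|\bu-\bu'|+|\theta-\theta'|\big).\label{lip}
\end{align}
A program is \emph{gated} if the following two conditions hold.
\begin{itemize}
\item Each instruction \ref{I2} is either a linear combination of earlier vectors, with coefficients locally Lipschitz in $\theta$, or a \emph{gate} $u'\mathbf 1\{u>0\}$, where $u,u'$ are earlier vectors. We call $u$ the \emph{input} of the gate.
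\item Each instruction \ref{I3} is either a scalar product $\ip u{u'}$ or a locally Lipschitz function of $\theta$.
\end{itemize}
\end{definition}

Gated programs satisfy \eqref{growth}. We run programs on general probability spaces as well.

\begin{definition}
A \emph{realization} $R$ consists of a probability space $\Omega_\ell$ for each type, an element of $L^2(\Omega_\ell)$ for each initial vector of type $\ell$, and a bounded operator $L^2(\Omega_{\mathrm s(A)})\to L^2(\Omega_{\mathrm t(A)})$ for each matrix $A$. The largest of the norms of these elements and operators is denoted by $\|R\|$. Executing the instructions, with expectations as averages, gives the \emph{run} of $\pi$ in $R$. The \emph{output} $\Theta(\pi,R)\in\RE^q$ is the list of all scalars of the run.
\end{definition}

The \emph{Gaussian realization} $R_N$ has $\Omega_\ell=\{1,\dots,N_\ell\}$, with widths as in \ref{H2}. All its entries are independent, with law $\CN(0,1)$ for the initial vectors and $\CN(0,1/N_{\mathrm s(A)})$ for a matrix $A$. We study
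\[
\Theta_N:=\Theta(\pi,R_N).
\]
Induction on the instructions, using \eqref{growth}, gives the following fact.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Let $\pi$ be smooth or gated. If $\|R\|\le K$, then the scalars and the norms of the vectors of the run are bounded by a constant $C_K$, depending only on $\pi$ and $K$.}
\end{enumerate}

\begin{remark}
Approximate message passing and general first-order methods with Gaussian initial data \cite{BM,CMW} are smooth programs when their nonlinearities are Lipschitz. Their memory coefficients may be deterministic, or empirical averages of Lipschitz functions. A GOE matrix is obtained as $(A+A^*)/\sqrt2$. Weight sharing, skip connections and momentum can also be written with \ref{I1}--\ref{I3}.
\end{remark}

\section{LDP for tensor programs}\label{sec:ldp}

Section~\ref{ss:cost} assigns a cost to each realization. Section~\ref{ss:LLN} describes the typical output, and Section~\ref{ss:LDP} contains the LDP.

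\subsection{The cost of a realization}\label{ss:cost}

Let $\gamma$ denote the standard Gaussian measure in any dimension. For a probability measure $\nu$ on $\RE^d$, or a random vector with that law, $H(\nu)$ is the relative entropy with respect to $\gamma$. For a family $\nu=(\nu_\ell)_\ell$ we put $\HH(\nu)=\sum_\ell m_\ell H(\nu_\ell)$.

Number the instructions \ref{I1} in their order of appearance, and write them as $v_j=M_ju_j$. Let $\ell(j)$ be the type of $v_j$, and put
\[
\CP_j=\{k<j:M_k=M_j\},\qquad \CQ_j=\{k<j:M_k=M_j^*\},\qquad
\kappa_j^2=\begin{cases}1&\text{if }M_j=A,\\ m_{\mathrm s(A)}/m_{\mathrm t(A)}&\text{if }M_j=A^*.\end{cases}
\]
The equalities between the $M_j$ refer to symbols, and $A^{**}=A$. In a given run, we orthonormalize the vectors to which each $M$ is applied:
\begin{equation}\label{GS}
r_j=\Big\|u_j-\sum_{k\in\CP_j}\ip{u_j}{e_k}e_k\Big\|,\qquad
e_j=\frac1{r_j}\Big(u_j-\sum_{k\in\CP_j}\ip{u_j}{e_k}e_k\Big).
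\end{equation}
We set $y_j=M_je_j$. The index $j$ is \emph{active} if $r_j>0$. Otherwise we set $e_j=y_j=0$.

Let $X^\ell$ be the random vector on $\Omega_\ell$ that lists the initial vectors of type $\ell$, followed by the variables $y_j/\kappa_j$ with $j$ active and $\ell(j)=\ell$. The \emph{cost} of the run is
\begin{equation}\label{cost}
\cost(\pi,R):=\sum_{\ell=1}^Lm_\ell H(X^\ell)-\frac12\sum_Am_{\mathrm t(A)}\sum_{j:\,M_j=A}\ \sum_{k:\,M_k=A^*}\ip{e_k}{Ae_j}^2 .
\end{equation}
The first sum charges for everything that the run observes. One block of each matrix is observed through both $A$ and $A^*$, and the second sum removes the double charge. We show in Lemma~\ref{lem:innov} that $\cost\ge0$. The cost depends only on the joint laws of the vectors of each type.

\subsection{The law of large numbers}\label{ss:LLN}

By linearity,
\begin{equation}\label{vj}
v_j=\sum_{k\in\CP_j}\ip{u_j}{e_k}y_k+r_jy_j .
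\end{equation}
For $k\in\CQ_j$ we have $\ip{y_j}{e_k}=\ip{y_k}{e_j}$, so only the part of $y_j$ orthogonal to these $e_k$ is new. Consider random vectors $Z^\ell\in L^2(\Omega_\ell;\RE^{d_\ell})$ that list the initial vectors of type $\ell$, followed by one variable $\zeta_j$ for each $j$ with $\ell(j)=\ell$. We call $Z=(Z^\ell)_\ell$ a \emph{driver} of the run if, for every active $j$,
\begin{equation}\label{drive}
y_j=\sum_{k\in\CQ_j}\ip{y_k}{e_j}e_k+\kappa_j\Big(\zeta_j-\sum_{k\in\CQ_j}\ip{\zeta_j}{e_k}e_k\Big).
\end{equation}
Equations \eqref{GS}, \eqref{vj} and \eqref{drive} compute the run from a driver, without reference to the operators.

Let $\beta=(\beta_1,\dots,\beta_{\bar q})$ list, in order of appearance, the scalars of the program and the numbers
\[
\ip{u_j}{e_k}\ \ (k\in\CP_j),\qquad r_j^2,\qquad \ip{y_k}{e_j},\ \ip{\zeta_j}{e_k}\ \ (k\in\CQ_j).
\]
We call these the \emph{order parameters}. Treat them as free variables, subject to $r_j^2\ge0$. Then each vector $w$ of type $\ell$, including $e_j$ and $y_j$, becomes an explicit function $F_w(z;\beta)$ of the value $z\in\RE^{d_\ell}$ of the driver. This function has at most linear growth in $z$. If $\nu_\ell$ is the law of $Z^\ell$, the definitions of the order parameters take the form
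\begin{equation}\label{tri}
\beta_i=\int G_i(z;\beta_1,\dots,\beta_{i-1})\,\nu_{\ell_i}(dz),\qquad i=1,\dots,\bar q,
\end{equation}
where $\ell_i$ is a type and $G_i$ has at most quadratic growth in $z$. For every $\nu$ with finite second moments, this triangular system has a unique solution $\beta(\nu)$. Let $\theta_\infty$ be the list of scalars in $\beta(\nu)$ when all $\nu_\ell$ equal $\gamma$.

\begin{proposition}[LLN at exponential speed]\label{prop:LLN}
If $\pi$ is smooth, then for every $\eps>0$
\[
\limsup_{N\to\infty}\frac1N\log\PP\big(|\Theta_N-\theta_\infty|\ge\eps\big)<0 .
\]
\end{proposition}

The convergence of $\Theta_N$ is the content of the master theorem of \cite{Y3}. The addition here is the exponential bound.

\subsection{Large deviations of the output}\label{ss:LDP}

A realization is \emph{regular} for $\pi$ if every function $\psi$ of the program is continuous at its argument $(\bu(\omega);\theta)$, for almost every $\omega$. For a smooth program, all realizations are regular.

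A run of a gated program is \emph{tie-free} if the input of every gate is nonzero almost everywhere. This implies regularity. A gated program is \emph{generic} if there is an open set $O\subset\RE^q$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} every run with finite cost and output in $O$ is tie-free;
\item\label{G2} for every $N$, almost surely, the run in $R_N$ is tie-free and $\Theta_N\in O$.
\end{enumerate}
We verify these conditions for ReLU networks in Section~\ref{sec:net}.

\begin{theorem}[LDP for tensor programs]\label{thm:main}
Let $\pi$ be smooth, or gated and generic. Then $(\Theta_N)_N$ satisfies the LDP on $\RE^q$ with speed $N$ and good rate function
\begin{equation}\label{rate}
I(\theta):=\sup_{\delta>0}\ \inf\big\{\cost(\pi,R):\ R\text{ regular},\ |\Theta(\pi,R)-\theta|<\delta\big\}.
\end{equation}
\end{theorem}

Let $\mu(R)=(\mu^\ell(R))_\ell$, where $\mu^\ell(R)$ is the joint law of all vectors of type $\ell$ in the run. Thus $\mu^\ell(R_N)$ is the empirical measure of the trajectories of the coordinates.

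\begin{corollary}[LDP for empirical measures]\label{cor:sanov}
If $\pi$ is smooth, then $(\mu(R_N))_N$ satisfies the LDP in the weak topology with speed $N$. Its rate function is good, and it is the lower semicontinuous envelope of the function that equals $\cost(\pi,R)$ at $\mu(R)$ and $+\infty$ at all points not of this form.
\end{corollary}

The rate function also has a dual form. Let $\beta^\ell$ and $G^\ell$ collect the $\beta_i$ and $G_i$ with $\ell_i=\ell$, and put
\[
I_\ell(\beta):=\sup_{\hat\beta}\Big\{\hat\beta\cdot\beta^\ell-\log\int e^{\hat\beta\cdot G^\ell(z;\beta)}\gamma(dz)\Big\}.
\]
Call $\beta$ \emph{admissible} if, for every $\ell$, the point $\beta^\ell$ lies in the relative interior of the convex set $\{\int G^\ell(z;\beta)\,\nu(dz):H(\nu)<\infty\}$.

\begin{proposition}[Finite-dimensional formula]\label{prop:dual}
If $\pi$ is smooth, then $I$ is the lower semicontinuous envelope of
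\[
J(\theta):=\inf\Big\{\sum_{\ell}m_\ell I_\ell(\beta):\ \beta\text{ admissible, with scalars }\theta\Big\}.
\]
\end{proposition}

\begin{remark}[The effect of the transpose]
Take $m_1=m_2=1$, initial vectors $u,a$ of types $1,2$, and a matrix $A$ from type $1$ to type $2$. One forward and one backward pass through a linear network compute
\[
\theta=\big(\|u\|^2,\ \|a\|^2,\ \|Au\|^2,\ \|A^*a\|^2,\ \ip a{Au}\big).
\]
Put $\hat u=u/\|u\|$, $\hat a=a/\|a\|$ and $c=\theta_5/\sqrt{\theta_1\theta_2}$. The cost is $H(u,A^*\hat a)+H(a,A\hat u)-c^2/2$. For given second moments, each entropy is minimized by a centered Gaussian law. Both minima are attained by taking $A\hat u=c\hat a+\xi$ and $A^*\hat a=c\hat u+\xi'$, where $(a,\xi)$ and $(u,\xi')$ are pairs of independent Gaussian variables. With $\chi(x)=(x-1-\log x)/2$, this gives
\[
I(\theta)=\chi(\theta_1)+\chi(\theta_2)+\chi\Big(\frac{\theta_3}{\theta_1}-c^2\Big)+\chi\Big(\frac{\theta_4}{\theta_2}-c^2\Big)+\frac{c^2}2 .
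\]
If the backward pass used an independent copy of $A$, the fourth term would be $\chi(\theta_4/\theta_2)$. This replacement gives the correct typical tangent kernel at initialization \cite{Y2}, but it changes the rate function.
\end{remark}

\subsection{Literature review and comparison}

The closest works are \cite{ABH} and \cite{MPPTT}, which prove functional LDPs at initialization. Convolutional networks are treated in \cite{BDL}, and Bayesian posteriors in \cite{ABH,PTZ}. All these results concern the forward pass, in which no transpose appears and each matrix is applied to vectors that are independent of it. Our passage from finitely many inputs to the uniform topology follows \cite{ABH,MPPTT}. The new part is the LDP for finitely many inputs.

Hirsch and Willhalm \cite{HW} study one hidden layer, with a bounded activation and compactly supported initial weights. Their number of steps is of order $N$ and their step size is $1/N$. We allow any depth, unbounded activations and Gaussian weights, but we keep the number of steps fixed. Neither result contains the other, and we make no claim about continuous-time limits.

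For message passing and first-order methods, exponential deviation bounds are proved in \cite{RV,Ree}. They assume Lipschitz nonlinearities and non-degenerate limiting covariances, and they do not identify the exponent. The large deviation analysis of spin-glass dynamics in \cite{BG} uses Girsanov's theorem, and therefore needs noise in every coordinate. Saddle-point problems of the kind in Proposition~\ref{prop:dual} appear in non-rigorous path-integral derivations such as \cite{BP}.

Several of our tools are known. Gaussian conditioning comes from \cite{Bol,BM,Y3}, and exact finite-width representations like \eqref{drive} appear in \cite{Lu,Ree}. The entropy bound for a conditional mean of empirical measures is due to Csisz\'ar \cite{Cs}. Combining such a bound with a covering of low complexity is in the spirit of \cite{CD}. The correction to Sanov's theorem for escaping second moments appears in \cite{BDG,LN}. The subtraction in \eqref{cost} resembles the edge term in the entropy of sparse random graphs \cite{BC}.

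\section{LDP under gradient descent}\label{sec:net}

\subsection{Training as a tensor program}

Extend $\bx_1,\dots,\bx_P$ to a sequence $(\bx_k)_k$ that is dense in $\UU$. Let $a^1_t,\dots,a^D_t$ be the rows of $W_t^{(L)}$. Let $\chi^\alpha_{t,\mu}$ be the derivative of $\CL_t$ with respect to $f^\alpha(\bx_\mu)$, evaluated at time $t$. Let $g^\ell_{t,\mu}$ be $N_\ell$ times the gradient of this loss with respect to $h^{(\ell)}(\bx_\mu)$. With $V_t^\ell=N_\ell^{-1/2}W^{(\ell)}_t$ for $\ell<L$, the updates are
\begin{equation}\label{updates}
\begin{gathered}
V^\ell_{t+1}=V_t^\ell-\eta\sum_\mu g^{\ell+1}_{t,\mu}\ip{\varphi^\ell_t(\bx_\mu)}{\cdot\,},\qquad
B^{(\ell)}_{t+1}=B^{(\ell)}_t-\eta\sum_\mu g^\ell_{t,\mu},\\
a^\alpha_{t+1}=a^\alpha_t-\eta\sum_\mu\chi^\alpha_{t,\mu}\varphi^L_t(\bx_\mu).
\end{gathered}
\end{equation}
Therefore $f^\alpha_t(\bx)=\ip{a_t^\alpha}{\varphi^L_t(\bx)}$ and
\begin{equation}\label{unrolled}
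\begin{split}
h^{(\ell)}_t(\bx)&=V_0^{\ell-1}\varphi_t^{\ell-1}(\bx)+B_0^{(\ell)}-\eta\sum_{s<t}\sum_\mu\Big(1+\ip{\varphi_s^{\ell-1}(\bx_\mu)}{\varphi_t^{\ell-1}(\bx)}\Big)g^\ell_{s,\mu},\\
g^L_{t,\mu}&=\s'\big(h_t^{(L)}(\bx_\mu)\big)\sum_\alpha\chi^\alpha_{t,\mu}a_t^\alpha,\\
g^\ell_{t,\mu}&=\s'\big(h_t^{(\ell)}(\bx_\mu)\big)\Big[(V_0^\ell)^*g^{\ell+1}_{t,\mu}-\eta\sum_{s<t}\sum_{\mu'}\ip{g^{\ell+1}_{s,\mu'}}{g^{\ell+1}_{t,\mu}}\varphi^\ell_s(\bx_{\mu'})\Big]\qquad(\ell<L).
\end{split}
\end{equation}
For $k\ge P$, these equations on the inputs $\bx_1,\dots,\bx_k$ form a program $\pi_k$. Its matrices are $\sqrt{\lambda_\ell}\,V_0^\ell$ for $1\le\ell<L$. Its initial vectors are the standardized columns of $W_0^{(0)}$, rows of $W_0^{(L)}$ and biases. The program is smooth under \ref{H3} and gated under \ref{H4}.

\subsection{Functional LDP for the covariance process}

Let
\[
Y_N=\Big((\CK^{\ell+1}_{s,t})_{1\le\ell\le L,\ 0\le s,t\le T},\ (f_t)_{0\le t\le T}\Big).
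\]
It takes values in a finite product $\YY$ of copies of $C^0(\UU^2,\RE)$ and $C^0(\UU,\RE^D)$, with the uniform norm. For $Y\in\YY$, let $Y|_k$ be the list of its values on $\bx_1,\dots,\bx_k$. We include these values among the scalars of $\pi_k$, and denote them by $Y_k(R)$ in a realization $R$. One may think of $R$ as the initialization of a network with a continuum of neurons, which is then trained by \eqref{unrolled}.

\begin{theorem}[LDP for trained networks]\label{thm:net}
Assume \ref{H1} and \ref{H2}. Under \ref{H3}, the following holds for every $\eta>0$. Under \ref{H4}, it holds for every $\eta>0$ outside a countable set. The sequence $(Y_N)_N$ satisfies the LDP on $\YY$ with speed $N$ and good rate function
\[
\mathcal I(Y)=\sup_{k\ge P,\ \delta>0}\ \inf\big\{\cost(\pi_k,R):\ R\text{ regular for }\pi_k,\ \big|Y_k(R)-Y|_k\big|<\delta\big\}.
\]
Under \ref{H3}, $\mathcal I$ has exactly one zero, and $Y_N$ converges to it exponentially fast in the uniform norm.
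\end{theorem}

\begin{proof}
\emph{Genericity.} Assume \ref{H4}. The gate inputs of $\pi_k$ are the vectors $h_t^{(\ell)}(\bx)$. Replace each indicator in the gates of type $\ell$ by a constant in $\{0,1\}$. Then \eqref{updates} and \eqref{unrolled} express $h_t^{(\ell)}(\bx)$ as a linear combination of the initial vectors of type $\ell$ and of the $v_j$ with $\ell(j)=\ell$. The coefficient of the standardized bias is a polynomial $\mathsf p(\eta,\theta)$, and $\mathsf p(0,\theta)=\sqrt{b_\ell}>0$. There are finitely many such polynomials. Let $O$ be the open set of those $\theta$ at which none of them vanishes.

Consider a run with finite cost and output in $O$. By \eqref{vj}, each $v_j$ is a linear combination of the $y_k$. So at almost every point, $h_t^{(\ell)}(\bx)$ equals one of finitely many nonzero linear forms evaluated at $X^\ell$. Since $H(X^\ell)<\infty$, the vector $X^\ell$ has a density. This proves \ref{G1}.

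For \ref{G2}, fix the widths and replace the indicator in every gate of every neuron by a constant. Each coordinate of a gate input, and each $\mathsf p(\eta,\Theta_N)$, then becomes a real analytic function $\Phi(w,\eta)$ of the initial parameters $w$ and of $\eta\in\RE$. At $\eta=0$, a gate input is its own bias plus a function of the other parameters. Hence in all cases there is $w_0$ with $\Phi(w_0,0)\ne0$, and $\Phi(w_0,\cdot)$ has countably many zeros. For any other $\eta$, the function $\Phi(\cdot,\eta)$ is not identically zero, so its zero set is Lebesgue null. We exclude the zeros of $\Phi(w_0,\cdot)$ for all $\Phi$, all widths, all $k$ and all choices of constants. This is a countable set. The true run agrees with one choice of constants, so \ref{G2} holds for the remaining $\eta$. A similar use of analyticity in the step size is made in \cite{CG}.

\emph{Finitely many inputs.} Theorem~\ref{thm:main} now applies to every $\pi_k$. By contraction, $Y_N|_k$ satisfies the LDP with a good rate function $I_k$. The infimum of \eqref{rate} over an open set is the infimum of the cost over the regular realizations with output in that set. As $I_k$ is lower semicontinuous, it follows that
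\[
I_k(y)=\sup_{\delta>0}\inf\{\cost(\pi_k,R):R\text{ regular for }\pi_k,\ |Y_k(R)-y|<\delta\}.
\]

\emph{Exponential tightness.} Suppose that $\|R_N\|\le K$. By \ref{F1} for $\pi_P$ and by \eqref{updates}, the norms of $V_t^\ell$, $B_t^{(\ell)}$ and $a_t^\alpha$ are bounded independently of $N$. Since $\s$ is Lipschitz, the maps $\bx\mapsto\varphi_t^\ell(\bx)$ are then bounded and Lipschitz for $\|\cdot\|$, uniformly in $N$. By the Arzel\`a--Ascoli theorem, $Y_N$ lies in a compact set that depends only on $K$. Exponential tightness follows from \ref{K3} in the appendix, and \ref{K4} gives the LDP.

Under \ref{H3}, each $I_k$ has only one zero, by Proposition~\ref{prop:LLN} and the lower bound. The $\bx_k$ are dense, so the good rate function $\mathcal I$ has exactly one zero. The upper bound gives the exponential convergence.
\end{proof}

For $D=1$, the neural tangent kernel, weighted according to the learning rates, is
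\[
\mathcal T_t(\bx,\bx')=\ip{\varphi_t^L(\bx)}{\varphi_t^L(\bx')}+\sum_{\ell=1}^L\big(1+\ip{\varphi_t^{\ell-1}(\bx)}{\varphi_t^{\ell-1}(\bx')}\big)\ip{g_t^\ell(\bx)}{g_t^\ell(\bx')}.
\]
Here $g^\ell_t(\bx)$ is given by the backward recursion in \eqref{unrolled}, with $\bx$ in place of $\bx_\mu$ and $1$ in place of $\chi_{t,\mu}$.

\begin{corollary}[LDP for the tangent kernel]\label{cor:ntk}
Let $D=1$ and $k\ge P$. Under the assumptions of Theorem~\ref{thm:net}, the matrices $[\mathcal T_t(\bx_i,\bx_j)]_{i,j\le k}$, $0\le t\le T$, satisfy the LDP jointly with $Y_N|_k$. The speed is $N$, and the good rate function is the contraction of \eqref{rate} for the program $\pi_k$ followed by the computation of these matrices.
\end{corollary}

\begin{proof}
Under \ref{H3} the longer program is smooth. Under \ref{H4} it is gated and has the same gate inputs as $\pi_k$. Its cost is at least that of $\pi_k$, by Lemma~\ref{lem:innov}, so it is generic. Apply Theorem~\ref{thm:main}.
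\end{proof}

\begin{remark}
For $T=0$, the program $\pi_k$ is smooth for every Lipschitz $\s$, and the proof above recovers the functional LDPs in the uniform topology of \cite{ABH,MPPTT}, for proportional widths. For stochastic gradient descent, Theorem~\ref{thm:net} holds conditionally on the minibatches. Suppose that they are independent of the initialization and that their law does not depend on $N$. Then the law of $Y_N$ is a finite mixture with fixed weights, and its rate function is the minimum of the conditional ones.
\end{remark}

\section{Main ingredients for the proofs}\label{sec:ingr}

The lemmas of this section are proved in Section~\ref{sec:add}. Constants may depend on the $m_\ell$. The quadratic Wasserstein distance is denoted by $\WW$.

\subsection{Drivers and monotonicity of the cost}

In this subsection the programs are arbitrary. For active $j$, define the \emph{innovation}
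\[
\xi_j=\kappa_j^{-1}\Big(y_j-\sum_{k\in\CQ_j}\ip{y_j}{e_k}e_k\Big).
\]
Let $\Xi^\ell$ be the list $X^\ell$ with $\xi_j$ in place of $y_j/\kappa_j$. Every run has a driver: take $\zeta_j=\xi_j$ for active $j$, and any $\zeta_j$ for the others.

If $\pi$ and $\pi'$ have the same initial vectors and matrices, $\pi\pi'$ is the program that executes first $\pi$ and then $\pi'$. Neither part uses the results of the other.

\begin{lemma}\label{lem:innov}
One has $\cost(\pi,R)=\sum_\ell m_\ell H(\Xi^\ell)\ge0$. The lists $X^\ell$ of $\pi\pi'$ and $\pi'\pi$ differ by an orthogonal transformation, and
\[
\max\{\cost(\pi,R),\cost(\pi',R)\}\le\cost(\pi\pi',R)=\cost(\pi'\pi,R).
\]
\end{lemma}

\begin{lemma}\label{lem:build}
Let $\nu_\ell$ be probability measures on $\RE^{d_\ell}$ with $\HH(\nu)<\infty$. There is a realization $R(\nu)$ on the spaces $(\RE^{d_\ell},\nu_\ell)$ in which the coordinates form a driver of the run of $\pi$, and
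\[
\cost(\pi,R(\nu))\le\HH(\nu),\qquad \|R(\nu)\|\le C(1+\HH(\nu))^{1/2}.
\]
The constant $C$ depends on $\pi$ only through the numbers of initial vectors and of instructions \ref{I1}.
\end{lemma}

Together, these lemmas show that a second program can be run at no additional cost.

\begin{lemma}\label{lem:transfer}
Let $\cost(\pi,R)<\infty$. For every $\pi'$ there is a realization $R'$ in which the run of $\pi$ has the same scalars and joint laws as in $R$, and
\[
\cost(\pi',R')\le\cost(\pi,R),\qquad\|R'\|\le C(1+\cost(\pi,R))^{1/2},
\]
where $C$ is the constant of Lemma~\ref{lem:build} for $\pi\pi'$.
\end{lemma}

At width $N$, a driver is an \emph{array} $\bz=(z_i^\ell)$ with rows $z_i^\ell\in\RE^{d_\ell}$, $i\le N_\ell$. Let $\emp^\ell(\bz)=N_\ell^{-1}\sum_i\delta_{z_i^\ell}$ and $\|\bz\|^2=\max_\ell\int|z|^2d\emp^\ell(\bz)$. We write $\beta(\bz)$ for the solution of \eqref{tri} with $\nu_\ell=\emp^\ell(\bz)$. Let $\Gamma_N$ be the standard Gaussian measure on arrays.

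\begin{lemma}[Gaussian conditioning]\label{lem:cond}
On an enlarged probability space, the run of $\pi$ in $R_N$ has a driver $\bZ_N$ with the following properties. For each $K$, uniformly over Borel sets $\CA\subset\{\|\bz\|\le K\}$,
\begin{equation}\label{compare}
\PP(\bZ_N\in\CA)=e^{o(N)}\,\Gamma_N(\CA).
\end{equation}
Moreover,
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\log\PP\big(\|R_N\|>K\text{ or }\|\bZ_N\|>K\big)=-\infty .
\end{equation}
\end{lemma}

\subsection{Freezing and skipping}

From now on, $\pi$ is smooth or gated. We compare it with two auxiliary programs.

The first is used for the lower bound. Let $R$ be regular. Fix the scalars, and the coefficients in \eqref{GS} and \eqref{vj}, at their values in $R$. Every vector $w$ of type $\ell$, including each $e_j$, is then a function $\bar F_w(X^\ell)$ of the components of $X^\ell$ created so far. The function $\bar F_w$ has at most linear growth. By regularity, it is continuous at almost every value of $X^\ell$.

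The \emph{frozen program} $\bar\pi$ of $R$ builds lists $\bar X^\ell$, starting from the initial vectors. For each $j$ that is active in $R$, in increasing order, it computes
\[
\bar u_j=\bar F_{e_j}(\bar X),\qquad \bar v_j=M_j\bar u_j,
\]
and appends $\bar v_j/\kappa_j$ to $\bar X^{\ell(j)}$. Here $\bar X$ stands for the list of the source type of $M_j$. In $R$, this program has $\bar X^\ell=X^\ell$, all its residuals equal $1$, and the innovations $\Xi^\ell$ of $\pi$ form a driver.

\begin{lemma}\label{lem:cont}
Let $R$ be regular, and let $R^{(n)}$ be realizations with $\sup_n\|R^{(n)}\|<\infty$. Suppose that the run of $\bar\pi$ in $R^{(n)}$ has a driver whose laws converge in $\WW$ to the laws of the $\Xi^\ell$. Then $\Theta(\pi,R^{(n)})\to\Theta(\pi,R)$.
\end{lemma}

The second auxiliary program is used for the upper bound. Let $S$ be a set of instructions \ref{I1}. The program $\pi^S$ \emph{skips} them: for $j\in S$ it replaces $M_ju_j$ by $M_j\Pi_ju_j$, where $\Pi_j$ is the projection onto the span of the $u_k$ with $k\in\CP_j\setminus S$. This vector is a linear combination of the corresponding $v_k$, with coefficients that are Borel functions of scalar products. So $\pi^S$ is a program whose instructions \ref{I1} are those outside $S$.

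By the vectors, scalars and output of $\pi^S$ we mean the counterparts of those of $\pi$. They satisfy \ref{F1}. For $j\in S$, the recursion of Section~\ref{ss:LLN} still records $\ip{u_j}{e_k}$ and $r_j^2=\|u_j-\Pi_ju_j\|^2$ among the order parameters, but it then sets $e_j=y_j=0$. We keep the unused coordinates $\zeta_j$, $j\in S$, in the drivers.

Let $\Lambda\ge1$. A run of $\pi^S$ is \emph{$\Lambda$-stable} if the following holds for every function $\psi$ of $\pi$ and almost every value $(\bu;\theta)$ of its argument in that run. For all $\bu'$, and all $\theta'$ with $|\theta'-\theta|\le1$,
\begin{equation}\label{stable}
|\psi(\bu';\theta')-\psi(\bu;\theta)|\le\Lambda(1+|\bu|+|\bu'|)^{p-1}\big(|\bu'-\bu|+(1+|\bu|)|\theta'-\theta|\big).
\end{equation}
Note that $\bu'$ is unrestricted.

\begin{lemma}\label{lem:repair}
Let $\pi$ have $n$ instructions. Suppose that the run of $\pi^S$ in $R$ is $\Lambda$-stable and that $r_j\le\tau$ for all $j\in S$.
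\begin{enumerate}[label=(\alph*)]
\item If $\|R\|\le K$, then $|\Theta(\pi,R)-\Theta(\pi^S,R)|\le C\Lambda^n\tau$, with $C=C(\pi,K)$.
\item If $\cost(\pi^S,R)\le c_0$, there is a realization $R'$ with $\cost(\pi,R')\le\cost(\pi^S,R)$ and
\[
|\Theta(\pi,R')-\Theta(\pi^S,R)|\le C\Lambda^n\tau,\qquad C=C(\pi,c_0).
\]
\end{enumerate}
\end{lemma}

\subsection{Escape of second moments}

The last two lemmas are needed only for gated programs. For $s\ge\int|z|^2d\nu$, put
\[
\widetilde H(\nu,s)=H(\nu)+\frac12\Big(s-\int|z|^2d\nu\Big).
\]

\begin{lemma}\label{lem:sanov}
Let $\CA_N\subset\{\|\bz\|\le K\}$ be Borel sets with $\limsup_N\frac1N\log\Gamma_N(\CA_N)\ge-c$, where $c<\infty$. Along a subsequence, there are $\bz_N\in\CA_N$ such that $\emp^\ell(\bz_N)\to\nu_\ell$ weakly and $\int|z|^2d\emp^\ell(\bz_N)\to s_\ell$, where
\[
\sum_\ell m_\ell\widetilde H(\nu_\ell,s_\ell)\le c .
\]
\end{lemma}

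\begin{lemma}\label{lem:dilate}
Let $\rho_n$ be finitely supported probability measures on $\RE^d$. Assume that $\rho_n\to\nu$ weakly, $\int|z|^2d\rho_n\to s$ and $\widetilde H(\nu,s)<\infty$. Suppose that $\rho_n$ is concentrated on the union of disjoint cones $O_{n,a}$, where $a$ ranges over a fixed finite set. Suppose also that each cone is the intersection of a fixed number of open half-spaces through the origin.

Then, along a subsequence, the following holds for every $\eps>0$ and all large $n$. There are closed cones $C_a\subset O_{n,a}\cup\{0\}$, and probability measures $\nu^\lambda$ on $\bigcup_aC_a$ defined for all large $\lambda$, such that
\[
\lim_{\lambda\to\infty}\int_{C_a}zz^\top d\nu^\lambda=\int_{O_{n,a}}zz^\top d\rho_n\quad\text{for every }a,\qquad
\limsup_{\lambda\to\infty}H(\nu^\lambda)\le\widetilde H(\nu,s)+\eps .
\]
\end{lemma}

\section{Proofs of the main limiting results}\label{sec:main}

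The function $I$ is lower semicontinuous by construction. By \ref{F1} and \eqref{tail}, the sequence $(\Theta_N)_N$ is exponentially tight. So $I$ is good once the lower bound is proved \cite[Lemma 1.2.18]{DZ}.

\subsection{Proof of Theorem~\ref{thm:main}: the lower bound}

Let $U\subset\RE^q$ be open. Let $R$ be regular, with $c=\cost(\pi,R)<\infty$ and $\Theta(\pi,R)\in U$. It suffices to show that $\liminf_N\frac1N\log\PP(\Theta_N\in U)\ge-c$.

Let $\nu_\ell$ be the law of $\Xi^\ell$, so that $\HH(\nu)=c$. Apply Lemma~\ref{lem:cond} to the frozen program $\bar\pi$ of $R$. Choose $K$ such that $\PP(\|R_N\|>K)\le e^{-N(c+1)}$ for large $N$. For $\delta>0$, put
\[
\CA_N=\big\{\bz:\ \WW(\emp^\ell(\bz),\nu_\ell)<\delta\text{ for all }\ell\big\}.
\]
If $\delta$ is small enough, then $\|R_N\|\le K$ and $\bZ_N\in\CA_N$ imply $\Theta_N\in U$, for every $N$. Otherwise there would be a sequence of realizations contradicting Lemma~\ref{lem:cont}.

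Under $Q_N=\bigotimes_\ell\nu_\ell^{\otimes N_\ell}$, the law of large numbers gives $Q_N(\CA_N)\to1$. The relative entropy of $Q_N$ with respect to $\Gamma_N$ is $\sum_\ell N_\ell H(\nu_\ell)=Nc+o(N)$. By \ref{K1}, $\Gamma_N(\CA_N)\ge e^{-Nc-o(N)}$. Since $\|\bz\|$ is bounded on $\CA_N$, \eqref{compare} yields
\[
\PP(\Theta_N\in U)\ge e^{-Nc-o(N)}-e^{-N(c+1)} .
\]
This proves the lower bound.

\subsection{Proof of Theorem~\ref{thm:main}: the upper bound for smooth programs}\label{ss:smooth}

Let $E\subset\RE^q$ be closed. Suppose that $\PP(\Theta_N\in E)\ge e^{-Nc}$ for some $c<\infty$ and infinitely many $N$. We restrict to these $N$, and we must show that $\inf_EI\le c$. Choose $K$ such that, for every program $\pi^S$ and large $N$, the event in \eqref{tail} has probability at most $e^{-N(c+1)}$.

\emph{Step 1: removing small residuals.} Consider a run of $\pi^S$ whose scalars are bounded by $C_K+1$ and whose vectors are bounded by $N$ almost everywhere. For large $N$, this run is $N^a$-stable, where $a$ depends only on $\pi$ and $K$. Indeed, for $|\bu'-\bu|\le1$ we use \eqref{lip}. For $|\bu'-\bu|>1$ we use \eqref{growth} together with
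\[
1+|\bu|+|\bu'|\le(2+2|\bu|)\,|\bu'-\bu| .
\]
Let $n$ be the number of instructions, and set $\tau=N^{-an-1}$.

Consider an outcome with $\|R_N\|\le K$ and $\Theta_N\in E$. Go through the instructions in order, and skip $j$ whenever its residual is less than $\tau$. This produces a set $S$ such that, in the run of $\pi^S$,
\begin{equation}\label{thr}
r_j<\tau\ \text{ for }j\in S,\qquad r_j\ge\tau\ \text{ for }j\notin S .
\end{equation}
By \ref{F1}, all coordinates of the vectors of this run are bounded by $C_K\max_\ell\sqrt{N_\ell}\le N-1$. By Lemma~\ref{lem:repair}(a), its output is within $C/N$ of $E$. If in addition its driver has norm at most $K$, then its order parameters are bounded by a constant $C'$, because $\|y_j\|\le K$.

There are finitely many sets $S$. By \eqref{compare}, for one of them the following set $\CA$ has $\Gamma_N(\CA)\ge e^{-Nc-o(N)}$. It consists of the arrays with $\|\bz\|\le K$ that drive a run of $\pi^S$ in which:
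\begin{itemize}
\item \eqref{thr} holds and $\beta(\bz)\in[-C',C']^{\bar q}$;
\item the scalars are bounded by $C_K$, and the coordinates of the vectors by $N-1$;
\item the output is within $C/N$ of $E$.
\end{itemize}
For large $N$, the rows of these arrays satisfy $|z|\le N$.

\emph{Step 2: averaging over a small cell.} Let $\mathcal D$ be the box of all $\beta\in[-C'-1,C'+1]^{\bar q}$ with $r_j^2\ge\tau^2/2$ for $j\notin S$. The functions $F_w$ and $G_i$ of $\pi^S$ are finite compositions of sums, products, the functions $\psi$, and the maps $r_j^2\mapsto r_j^{\pm1}$ with $j\notin S$. By induction on the composition, using \eqref{growth} and \eqref{lip}, they are bounded by a power of $N$ on $\{|z|\le N\}\times\mathcal D$, and so are their Lipschitz constants. Fix $b>0$ such that, on this set, they are all $N^b$-Lipschitz in $\beta$ for the maximum norm.

Put $\delta_0=0$ and $\delta_i=\delta+N^b\delta_{i-1}$. Here $\delta$ is a negative power of $N$, chosen so that $N^b\delta_{\bar q}\le\tau^2/2$ for large $N$. Cover $[-C',C']^{\bar q}$ by polynomially many cubes of side $\delta$. For one of them, the set $\CA'$ of arrays in $\CA$ with $\beta(\bz)$ in that cube has $\Gamma_N(\CA')\ge e^{-Nc-o(N)}$. Let $\E'$ be expectation under $\Gamma_N(\,\cdot\,|\CA')$, and define
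\[
\nu_\ell=\E'\big[\emp^\ell(\bz)\big].
\]
The conditioned measure has relative entropy $-\log\Gamma_N(\CA')$ with respect to $\Gamma_N$. Superadditivity over the rows and convexity give $\sum_\ell N_\ell H(\nu_\ell)\le-\log\Gamma_N(\CA')$. Hence
\begin{equation}\label{entbound}
\HH(\nu)\le c+o(1).
\end{equation}
We claim that
\begin{equation}\label{close}
|\beta_i(\nu)-\beta_i(\bz)|\le\delta_i\qquad\text{for all }\bz\in\CA'\text{ and all }i .
\end{equation}
Assume this for the indices below $i$. The corresponding coordinates of $\beta(\nu)$ then satisfy the constraints that define $\mathcal D$. By \eqref{tri} and the definition of $\nu$,
\[
\big|\beta_i(\nu)-\E'[\beta_i(\bz)]\big|\le\E'\int\big|G_i(z;\beta(\nu))-G_i(z;\beta(\bz))\big|\,\emp^{\ell_i}(\bz)(dz)\le N^b\delta_{i-1}.
\]
Since $\beta_i$ varies by at most $\delta$ on $\CA'$, \eqref{close} follows.

\emph{Step 3: an exact solution.} Let $R(\nu)$ be given by Lemma~\ref{lem:build} for $\pi^S$. By \eqref{close}, the run of $\pi^S$ in $R(\nu)$ has scalars bounded by $C_K+1$, output within $o(1)$ of $E$, and $r_j\le2\tau$ for $j\in S$. If $w$ is a vector of the program and $z$ is a row of the same type in some $\bz\in\CA'$, then
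\[
|F_w(z;\beta(\nu))|\le|F_w(z;\beta(\bz))|+N^b\delta_{\bar q}\le N .
\]
So the vectors of this run are bounded by $N$ almost everywhere, and the run is $N^a$-stable.

By Lemma~\ref{lem:repair}(b) and \eqref{entbound}, there is a realization in which $\pi$ has cost at most $c+o(1)$, and an output that is bounded and within $o(1)$ of $E$. It is regular because $\pi$ is smooth. As $N\to\infty$, these outputs have a limit point $\theta\in E$, and \eqref{rate} gives $I(\theta)\le c$.

\subsection{Proof of Theorem~\ref{thm:main}: the upper bound for gated programs}

Take $E$, $c$ and $K$ as in Section~\ref{ss:smooth}. Let $\CA_N$ be the set of arrays with $\|\bz\|\le K$ that drive a tie-free run of $\pi$ with output in $E\cap O$. By \ref{G2} and \eqref{compare}, Lemma~\ref{lem:sanov} applies. It gives arrays $\bz_N\in\CA_N$ and limits $(\nu_\ell,s_\ell)$.

\emph{Step 1: the cones.} A \emph{pattern} $a$ of type $\ell$ assigns a sign to each gate of that type. Replace the indicators in the gates by the constants that $a$ prescribes. Each $F_w(z;\beta)$ then becomes a linear form $F_{w,a}(z;\beta)$ in $z$. Let $O^\ell_{N,a}$ be the set of $z$ such that, for every gate with input $u$, the number $F_{u,a}(z;\beta(\bz_N))$ has the prescribed strict sign.

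By induction on the gates, the true signs at a point of $O^\ell_{N,a}$ are those given by $a$. So these cones are disjoint. They carry $\emp^\ell(\bz_N)$ because the run is tie-free. Pass to a subsequence along which the set of nonempty cones is constant, and apply Lemma~\ref{lem:dilate} to each type in turn.

Fix $\eps>0$ and one large $N$ in the resulting subsequence. We obtain closed cones $C_a^\ell$ and measures $\nu^\lambda=(\nu^\lambda_\ell)_\ell$ with
\begin{equation}\label{entbound2}
\limsup_{\lambda\to\infty}\HH(\nu^\lambda)\le c+\eps\sum_\ell m_\ell .
\end{equation}
From now on $N$ is fixed and $\lambda\to\infty$. Let $\beta^0=\beta(\bz_N)$, let $\theta^0\in E\cap O$ be its list of scalars, and let $S$ be the set of inactive indices. The array $\bz_N$ drives the same run for $\pi^S$ as for $\pi$. Below, the functions $F_w$, $G_i$ and $\beta(\cdot)$ are those of $\pi^S$.

\emph{Step 2: convergence of the order parameters.} The forms $F_{w,a}(\cdot\,;\beta)$ are continuous in $\beta$ near $\beta^0$, since $r_j>0$ for $j\notin S$. The intersection of $C_a^\ell$ with the unit sphere is compact. Hence there are $\epsilon_0>0$ and a neighborhood of $\beta^0$ on which, for all $z\in C_a^\ell$, all vectors $w$ and all gate inputs $u$ of type $\ell$,
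\begin{equation}\label{margin}
F_w(z;\beta)=F_{w,a}(z;\beta),\qquad|F_w(z;\beta)|\le\epsilon_0^{-1}|z|,\qquad|F_u(z;\beta)|\ge\epsilon_0|z| .
\end{equation}
On each $C_a^\ell$, the function $G_i(\cdot\,;\beta)$ is therefore either a quadratic form or a constant independent of $a$, and it is continuous in $\beta$. At $\beta^0$, the same expression is valid on all of $O^\ell_{N,a}$. The second moments of $\nu_\ell^\lambda$ on the cones converge to those of $\emp^\ell(\bz_N)$. Induction on $i$ in \eqref{tri} gives $\beta(\nu^\lambda)\to\beta^0$.

\emph{Step 3: an exact solution.} Consider the run of $\pi^S$ in $R(\nu^\lambda)$. Its output tends to $\theta^0$, and $r_j\to0$ for $j\in S$. For large $\lambda$, it is $\Lambda$-stable with $\Lambda$ independent of $\lambda$. This is clear for linear combinations and for the instructions \ref{I3}. For a gate, \eqref{margin} gives $|u'|\le\epsilon_0^{-2}|u|$ almost everywhere. Hence, for all $\tilde u,\tilde u'\in\RE$,
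\[
\big|\tilde u'\mathbf 1\{\tilde u>0\}-u'\mathbf 1\{u>0\}\big|\le|\tilde u'-u'|+|u'|\,\mathbf 1\{|\tilde u-u|\ge|u|\}\le|\tilde u'-u'|+\epsilon_0^{-2}|\tilde u-u| .
\]
By Lemma~\ref{lem:repair}(b), there are realizations $R^\lambda$ with $\cost(\pi,R^\lambda)\le\HH(\nu^\lambda)$ and $\Theta(\pi,R^\lambda)\to\theta^0$. For large $\lambda$ these outputs lie in $O$, so $R^\lambda$ is regular by \ref{G1}. By \eqref{entbound2},
\[
\inf_EI\le I(\theta^0)\le c+\eps\sum_\ell m_\ell .
\]
Letting $\eps\to0$ completes the proof of Theorem~\ref{thm:main}.

\subsection{Proofs of Corollary~\ref{cor:sanov} and of Propositions~\ref{prop:LLN} and \ref{prop:dual}}

\begin{proof}[Proof of Corollary~\ref{cor:sanov}]
Choose a sequence of bounded Lipschitz functions, each depending on the vectors of one type, whose integrals generate the weak topology. Append the first $k$ integrals to $\pi$ as instructions \ref{I3}. The program remains smooth and its cost does not change. The sequence $\mu(R_N)$ is exponentially tight, by \ref{F1} and \eqref{tail}. Theorem~\ref{thm:main} and \ref{K4} give the LDP. The rate at $\mu$ is the supremum over $k$ and $\delta$ of the least cost of a realization whose first $k$ integrals are within $\delta$ of those of $\mu$. These conditions describe a base of neighborhoods of $\mu$, so the rate is the stated envelope.
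\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LLN}]
As $I$ is good, it suffices to show that $I(\theta)=0$ implies $\theta=\theta_\infty$. The realization $R(\gamma)$ has output $\theta_\infty$ and cost $0$, so its innovations have law $\gamma$. Let $\bar\pi$ be its frozen program.

If $I(\theta)=0$, there are realizations with $\cost(\pi,R^{(n)})\to0$ and $\Theta(\pi,R^{(n)})\to\theta$. By Lemma~\ref{lem:transfer}, we may replace them by realizations of bounded norm, with the same outputs and with $\cost(\bar\pi,R^{(n)})\to0$.

Complete the innovations of $\bar\pi$ in $R^{(n)}$ to a driver, using independent standard Gaussian variables for the inactive indices. For this, take the product of each $\Omega_\ell$ with a Gaussian space, and extend the operators by zero on the orthogonal complement of the old $L^2$ space. This does not change the runs. The entropies of these drivers tend to $0$, so by \ref{K1} their laws converge to $\gamma$ in $\WW$. Lemma~\ref{lem:cont} gives $\theta=\theta_\infty$.
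\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Fix $\beta$ and put $\Phi_\ell(b)=\inf\{H(\nu):\int G^\ell(z;\beta)\,\nu(dz)=b\}$, where $\nu$ ranges over the laws of finite entropy. This function is convex and proper. By the Gibbs variational formula, its conjugate is $\hat\beta\mapsto\log\int e^{\hat\beta\cdot G^\ell(z;\beta)}\gamma(dz)$. By \ref{K5}, $I_\ell(\beta)\le\Phi_\ell(\beta^\ell)$, with equality if $\beta$ is admissible.

If $\int G^\ell(z;\beta)\,\nu_\ell(dz)=\beta^\ell$ for all $\ell$, then $\beta(\nu)=\beta$, because \eqref{tri} is triangular. Lemma~\ref{lem:build} therefore gives $I\le J$.

Conversely, let $R$ have finite cost. Let $\bar\pi$ be its frozen program and let $\nu_\ell$ be the law of $\Xi^\ell$. Apply Lemma~\ref{lem:build} to $\bar\pi\pi$, with the laws $((1-\eps)\nu_\ell+\eps\gamma)\otimes\gamma$. Here the second factor corresponds to the instructions \ref{I1} of $\pi$. Call the resulting realization $R^\eps$. By Lemmas~\ref{lem:cont} and \ref{lem:innov} and the convexity of $H$,
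\[
\lim_{\eps\to0}\Theta(\pi,R^\eps)=\Theta(\pi,R),\qquad \cost(\pi,R^\eps)\le\cost(\bar\pi\pi,R^\eps)\le\cost(\pi,R).
\]
The driver of $\bar\pi\pi$ has laws equivalent to Lebesgue measure. The innovations of $\pi$ in $R^\eps$ are obtained from it by deleting coordinates, by an orthogonal transformation, and by the shears described in Section~\ref{ss:costproofs}. So their laws are also equivalent to Lebesgue measure. Take their products with $\gamma$ for the inactive indices, and call the resulting laws $\nu'_\ell$. Then $\beta=\beta(\nu')$ has scalars $\Theta(\pi,R^\eps)$, and
\[
\sum_\ell m_\ell I_\ell(\beta)\le\HH(\nu')\le\cost(\pi,R).
\]

It remains to check that $\beta$ is admissible. If not, then for some $\ell$ there is $\hat\beta$ such that $b\mapsto\hat\beta\cdot(b-\beta^\ell)$ is nonpositive and not identically zero on $\{\Phi_\ell<\infty\}$. Testing with $\gamma$ conditioned on sets of positive measure shows that $\hat\beta\cdot(G^\ell(z;\beta)-\beta^\ell)\le0$ almost everywhere. This function has integral zero under $\nu'_\ell$, so it vanishes almost everywhere. This is a contradiction.

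Hence the envelope of $J$ is at most $\cost(\pi,R)$ at $\Theta(\pi,R)$. Being lower semicontinuous, it is at most $I$.
\end{proof}

\section{Additional results and proofs}\label{sec:add}

\subsection{Drivers and the cost: proofs of Lemmas~\ref{lem:innov}--\ref{lem:cond}}\label{ss:costproofs}

A \emph{shear} is a map $(z_i)_i\mapsto(z_i+\phi_i(z_1,\dots,z_{i-1}))_i$ of $\RE^d$, with Borel functions $\phi_i$. It is a Borel bijection, and it preserves Lebesgue measure by Fubini's theorem. By \eqref{Hent}, two square integrable random vectors $V,V'$ that are related by a shear satisfy
\begin{equation}\label{shear}
H(V)-\tfrac12\E|V|^2=H(V')-\tfrac12\E|V'|^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:innov}]
By \eqref{vj} and induction, every vector of type $\ell$ is a Borel function of the components of $X^\ell$ created so far. In particular, for $k\in\CQ_j$, the vector $e_k$ is a function of the components that precede $y_j/\kappa_j$. So $\Xi^\ell$ is a shear of $X^\ell$. By Pythagoras' theorem,
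\[
\|y_j/\kappa_j\|^2=\|\xi_j\|^2+\kappa_j^{-2}\sum_{k\in\CQ_j}\ip{M_je_j}{e_k}^2 .
\]
For both $M_j=A$ and $M_j=A^*$ we have $m_{\ell(j)}\kappa_j^{-2}=m_{\mathrm t(A)}$. Each pair of indices with matrices $A$ and $A^*$ occurs exactly once in these sums, at the later index. Now \eqref{shear} gives $\cost(\pi,R)=\sum_\ell m_\ell H(\Xi^\ell)$.

The programs $\pi\pi'$ and $\pi'\pi$ apply each $M$ to the same vectors. For each $M$, their nonzero vectors $e_j$ thus form two orthonormal bases of the same space. So their lists $X^\ell$ differ by an orthogonal transformation. Both terms of \eqref{cost} are invariant under these changes of basis, and the two costs agree.

Finally, the innovations of $\pi$ form a sublist of those of $\pi\pi'$, and the innovations of $\pi'$ form a sublist of those of $\pi'\pi$. Passing to a marginal does not increase $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:build}]
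Take the coordinates as $Z^\ell$, and define all vectors by \eqref{GS}, \eqref{vj} and \eqref{drive}. By \eqref{drive}, we have $\ip{y_j}{e_k}=\ip{y_k}{e_j}$ whenever $M_k=M_j^*$. For a matrix $A$, let $\Pi$ be the projection onto the span of the $e_j$ with $M_j=A$, and define
\[
Au=\sum_{j:\,M_j=A}\ip{e_j}u\,y_j+\sum_{k:\,M_k=A^*}\ip{y_k}{(1-\Pi)u}\,e_k .
\]
Then $Ae_j=y_j$ if $M_j=A$. If $M_k=A^*$, then
\[
A^*e_k=\sum_{j:\,M_j=A}\ip{y_j}{e_k}e_j+(1-\Pi)y_k=\Pi y_k+(1-\Pi)y_k=y_k .
\]
So the run in this realization is the one we have defined. We have
\[
\|y_j\|^2\le\sum_{k\in\CQ_j}\|y_k\|^2+\kappa_j^2\|\zeta_j\|^2,
\]
and \ref{K1} bounds the second moment of $\nu_\ell$ by $2d_\ell+4H(\nu_\ell)$. This gives the bound on $\|R(\nu)\|$.

The innovations are $\xi_j=\zeta_j-\sum_{k\in\CQ_j}\ip{\zeta_j}{e_k}e_k$. The recursion does not use the inactive $\zeta_j$ to build any vector. After they are deleted from $Z^\ell$, the list $\Xi^\ell$ is therefore a shear of what remains, and its second moment is not larger. By \eqref{shear}, $H(\Xi^\ell)\le H(\nu_\ell)$.
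\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Apply Lemma~\ref{lem:build} to $\pi\pi'$, with the following laws $\nu_\ell$. The initial vectors, and the $\zeta_j$ for the indices of $\pi$ that are active in $R$, have the joint law of $\Xi^\ell$. All other $\zeta_j$ are independent standard Gaussian variables. Then $\HH(\nu)=\cost(\pi,R)$.

A run is determined in law by the laws of a driver, and the inactive coordinates play no role. So the run of $\pi$ in $R'=R(\nu)$ has the same scalars and joint laws as in $R$. By Lemma~\ref{lem:innov}, $\cost(\pi',R')\le\cost(\pi\pi',R')\le\HH(\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Let $\kappa_{j,N}$ be $\kappa_j$ with $N_\ell$ in place of $m_\ell$. For a deterministic $e$ with $\|e\|=1$, the entries of $M_je$ are independent with law $\CN(0,\kappa_{j,N}^2)$.

We construct standard Gaussian vectors $\zeta_j'$ one at a time. Let $\mathcal F_j$ be generated by the initial vectors and by the $y_k,\zeta'_k$ with $k<j$. Then $e_j$ is $\mathcal F_j$-measurable. For each $M$, let $\Pi_M$ be the projection onto the span of the $e_k$ with $k<j$ and $M_k=M$. The induction hypothesis is that, given $\mathcal F_j$, the blocks $(1-\Pi_{A^*})A(1-\Pi_A)$ have the joint law of the same blocks of independent copies of the matrices.

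Let $\zeta$ be a fresh standard Gaussian vector. If $j$ is inactive, put $\zeta'_j=\zeta$. If $j$ is active, write $Q=\Pi_{M_j^*}$. The vector $Qy_j=\sum_{k\in\CQ_j}\ip{y_k}{e_j}e_k$ is $\mathcal F_j$-measurable. The vector $(1-Q)y_j$ is the image of $e_j$ under the unexplored block of $M_j$. Given $\mathcal F_j$, it has the law of $\kappa_{j,N}(1-Q)\zeta$. It is also independent of the restriction of that block to $e_j^\perp$, and of the other blocks. Put
\[
\zeta'_j=\kappa_{j,N}^{-1}(1-Q)y_j+Q\zeta .
\]
In both cases, $\zeta_j'$ is standard Gaussian and independent of $\mathcal F_j$, and the induction hypothesis is preserved.

The vectors $\zeta_j=(\kappa_{j,N}/\kappa_j)\zeta_j'$ satisfy \eqref{drive}. The resulting array $\bZ_N$ has independent centered Gaussian entries, whose variances tend to $1$ uniformly. Its density with respect to $\Gamma_N$ is $e^{o(N)}$, uniformly on $\{\|\bz\|\le K\}$. This proves \eqref{compare}, and \eqref{tail} follows from \ref{K3}.
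\end{proof}

\subsection{Freezing and skipping: proofs of Lemmas~\ref{lem:cont} and \ref{lem:repair}}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
We omit the types from the notation. First we follow the recursion \eqref{GS}, \eqref{vj}, \eqref{drive} for $\bar\pi$. Each step applies a function $\bar F_{e_j}$, takes a scalar product, or forms a linear combination. The only divisions are by residuals, which equal $1$ in $R$. By \ref{K2} and induction, the joint laws of the driver and of the vectors built so far converge in $\WW$ to those in $R$. In particular, the lists $\bar X_n$ computed in $R^{(n)}$ converge to $X$ in $\WW$.

Next we follow $\pi$. Let $w_n$ denote the value of a vector $w$ in $R^{(n)}$. We show by induction that the scalars converge to their values in $R$, and that
\begin{equation}\label{track}
\|w_n-\bar F_w(\bar X_n)\|\to0 .
\end{equation}
This is trivial for the initial vectors.

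For an instruction \ref{I2} or \ref{I3}, the induction hypothesis gives $(\bar X_n,\bu_n)\to(X,\bu)$ in $\WW$ and $\theta_n\to\theta$. In the case \ref{I3}, apply \ref{K2} to $\psi$. In the case \ref{I2}, apply it to $(x,\bu;\theta')\mapsto|\psi(\bu;\theta')-\bar F_w(x)|^2$, which vanishes at $(X,\bu;\theta)$. Regularity and \eqref{growth} provide the hypotheses of \ref{K2}.

Consider an instruction $v_j=M_ju_j$. In $R$ we have $u_j=\sum_k\alpha_ke_k$, where $k$ runs over the active indices in $\CP_j\cup\{j\}$. By \ref{K2}, the norm of $(\bar F_{u_j}-\sum_k\alpha_k\bar F_{e_k})(\bar X_n)$ tends to $0$. With \eqref{track}, this gives $\|u_{j,n}-\sum_k\alpha_k\bar u_{k,n}\|\to0$. The operators are uniformly bounded, so $\|v_{j,n}-\sum_k\alpha_k\bar v_{k,n}\|\to0$. The last sum is $\bar F_{v_j}(\bar X_n)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
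(a) Run $\pi$ and $\pi^S$ in $R$. Let $\Delta_i$ be $\tau$ plus the sum of the distances between corresponding vectors and scalars after $i$ instructions. Then $\Delta_0=\tau$.

An instruction \ref{I1}, whether skipped or not, adds at most $K\Delta_i$. For the other instructions there are two cases. If $\Delta_i\le1$, then \eqref{stable}, \ref{F1} and the Cauchy--Schwarz inequality show that the instruction adds at most $C\Lambda\Delta_i$. If $\Delta_i>1$, it adds at most $2C_K\le2C_K\Delta_i$. Hence $\Delta_n\le(C\Lambda)^n\tau$, after enlarging $C$.

(b) Apply Lemma~\ref{lem:transfer} with $\pi^S$ as the first program and $\pi$ as the second. In the realization $R'$ that it provides, the run of $\pi^S$ has the same scalars and joint laws as in $R$. So it is $\Lambda$-stable and has the same residuals. The norm $\|R'\|$ is bounded in terms of $c_0$. Now apply (a) to $R'$.
\end{proof}

\subsection{Escape of second moments: proofs of Lemmas~\ref{lem:sanov} and \ref{lem:dilate}}

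\begin{proof}[Proof of Lemma~\ref{lem:sanov}]
Let $\mathsf T(\bz)=(\emp^\ell(\bz),\int|z|^2d\emp^\ell(\bz))_\ell$. On $\CA_N$, it takes values in the compact metrizable set of all $(\nu_\ell,s_\ell)_\ell$ with $\int|z|^2d\nu_\ell\le s_\ell\le K^2$. By a finite covering argument, this set contains a point such that
\[
\limsup_N\frac1N\log\Gamma_N\big(\CA_N\cap\{\mathsf T\in V\}\big)\ge-c
\]
for each of its neighborhoods $V$. Along a subsequence, we can choose $\bz_N\in\CA_N$ such that $\mathsf T(\bz_N)$ converges to this point.

Let $\phi_\ell$ be bounded continuous functions and let $\eps\in(0,1)$. The exponential Chebyshev inequality, applied on shrinking neighborhoods, gives
\[
\sum_\ell m_\ell\Big(\int\phi_\ell\,d\nu_\ell+\frac{1-\eps}2s_\ell-\log\int e^{\phi_\ell(z)+(1-\eps)|z|^2/2}\gamma(dz)\Big)\le c .
\]
Take the supremum over $\phi_\ell$, using the variational formula for the entropy relative to $\CN(0,\eps^{-1}\mathrm{Id})$. The bracket becomes $H(\nu_\ell)+\frac{1-\eps}2(s_\ell-\int|z|^2d\nu_\ell)$. Let $\eps\to0$.
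\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dilate}]
Pass to a subsequence along which the unit normals of all half-spaces converge. Let $O_a$ be the open cones defined by the limiting normals. Every compact subset of $O_a$ lies in $O_{n,a}$ for large $n$, so the $O_a$ are disjoint. The limiting hyperplanes are $\nu$-null, since $\nu$ has a density. A point outside these hyperplanes and outside $\bigcup_aO_a$ has a neighborhood that misses all $O_{n,a}$ for large $n$, so it is not in the support of $\nu$. Hence $\nu(\bigcup_aO_a)=1$.

Choose finite unions of closed cubes $K_a\subset O_a\setminus\{0\}$, each either empty or of positive $\nu$-measure. Their union $K_*$ can be made to have $\nu$-measure as close to $1$ as we wish.

\emph{The part inside $K_*$.} The boundary of $K_a$ is $\nu$-null, so $\int_{K_a}zz^\top d\rho_n\to\int_{K_a}zz^\top d\nu$. For nonempty $K_a$, the monomials $z_iz_{i'}$ with $i\le i'$ are linearly independent in $L^2(K_a,\nu)$. Inverting their Gram matrix gives quadratic forms $p_{n,a}\to0$ with
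\[
\int_{K_a}zz^\top(1+p_{n,a})\,d\nu=\int_{K_a}zz^\top d\rho_n .
\]
For large $n$, the measure $\mu_n=\sum_a(1+p_{n,a})\mathbf 1_{K_a}\nu$ is nonnegative. Its mass $|\mu_n|$ tends to $\nu(K_*)$. With the notation of \ref{K1}, $\Ent(\mu_n)\to\Ent(\mathbf 1_{K_*}\nu)$.

\emph{The part outside $K_*$.} We move the remaining atoms far away and spread them out. Define
\[
\omega^\lambda=\sum_{x\notin K_*\cup\{0\}}\lambda^{-2}\rho_n(\{x\})\,\mathrm{Unif}\big(B(\lambda x,1)\big),
\]
where $B(y,1)$ is the unit ball centered at $y$. For fixed $n$ and large $\lambda$, these balls are disjoint, and each lies in the cone that contains its $x$. As $\lambda\to\infty$, the second-moment matrix of the term indexed by $x$ tends to $\rho_n(\{x\})xx^\top$. Moreover, $|\omega^\lambda|\to0$ and $\Ent(\omega^\lambda)=O(\lambda^{-2}\log\lambda)\to0$.

\emph{Normalization.} Define $t>0$ by $t^2=|\mu_n|/(1-|\omega^\lambda|)$. Let $\tilde\mu$ be $t^{-2}$ times the image of $\mu_n$ under $z\mapsto tz$. It has mass $1-|\omega^\lambda|$, and it has the same second moments as $\mu_n$ on every cone. Also,
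\[
\Ent(\tilde\mu)=t^{-2}\big(\Ent(\mu_n)-(d+2)|\mu_n|\log t\big).
\]
Put $\nu^\lambda=\tilde\mu+\omega^\lambda$. Let $C_a$ be the closed cone generated by $K_a$ and by small closed balls in $O_{n,a}\setminus\{0\}$ around the nonzero atoms of $\rho_n$ in $O_{n,a}$. For large $\lambda$, $\nu^\lambda$ is a probability measure on $\bigcup_aC_a$, and its second moments converge as required.

For large $\lambda$, the measures $\tilde\mu$ and $\omega^\lambda$ have disjoint supports, so $\Ent(\nu^\lambda)=\Ent(\tilde\mu)+\Ent(\omega^\lambda)$. Let first $\lambda\to\infty$, then $n\to\infty$, and then $\nu(K_*)\to1$. In this iterated limit $t\to1$, and by \eqref{Hent}
\[
H(\nu^\lambda)\longrightarrow\Ent(\nu)+\frac d2\log2\pi+\frac s2=\widetilde H(\nu,s).
\]
Given $\eps$, it therefore suffices to choose $K_*$ large enough and then $n$ large enough.
\end{proof}

\appendix

\section{Standard facts and notation}

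\subsection{Standard facts}

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} For a finite measure with Lebesgue density $\rho$, put $\Ent=\int\rho\log\rho\,dz$. Put $\Ent=+\infty$ if there is no density. A probability measure on $\RE^d$ with finite second moment satisfies
\begin{equation}\label{Hent}
H(\nu)=\Ent(\nu)+\frac d2\log2\pi+\frac12\int|z|^2d\nu .
\end{equation}
Relative entropy is convex, does not increase under taking marginals, and is superadditive with respect to a product reference measure. It satisfies
\[
H(Q|Q')=\sup_\phi\Big\{\int\phi\,dQ-\log\int e^\phi dQ'\Big\},\qquad \log Q'(\CA)\ge-\frac{H(Q|Q')+\log2}{Q(\CA)},
\]
where $\phi$ ranges over the bounded continuous functions. Talagrand's inequality \cite{Tal} states that $\WW(\nu,\gamma)^2\le2H(\nu)$.

\item\label{K2} Let $V_n\to V$ in $\WW$ and $\theta_n\to\theta$. Let $\Phi$ be a Borel function that is almost surely continuous at $(V;\theta)$. If $|\Phi(v;\theta_n)|\le C(1+|v|)^2$, then $\E\Phi(V_n;\theta_n)\to\E\Phi(V;\theta)$. If $|\Phi(v;\theta_n)|\le C(1+|v|)$, then $(V_n,\Phi(V_n;\theta_n))\to(V,\Phi(V;\theta))$ in $\WW$. Both statements follow from the continuous mapping theorem and the uniform integrability of $|V_n|^2$.

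\item\label{K3} The largest singular value of an $n\times n'$ matrix with independent standard Gaussian entries exceeds $\sqrt n+\sqrt{n'}+t$ with probability at most $e^{-t^2/2}$, for every $t>0$. See \cite[Theorem II.13]{DS}. The case $n'=1$ covers vectors.

\item\label{K4} Let $(Y_N)_N$ be exponentially tight in a Polish space. Let $g_k$ be an increasing sequence of finite lists of continuous real functions, which together separate points. Suppose that each $(g_k(Y_N))_N$ satisfies the LDP with a good rate function $I_k$. Then $(Y_N)_N$ satisfies the LDP with good rate function $\sup_kI_k\circ g_k$. This combines the Dawson--G\"artner theorem with the inverse contraction principle \cite[Theorems 4.6.1 and 4.2.4]{DZ}.

\item\label{K5} The biconjugate of a proper convex function on $\RE^d$ is at most that function, with equality on the relative interior of its domain \cite[Theorems 7.4 and 12.2]{Roc}.
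\end{enumerate}

\subsection{Notation}

\begin{center}
\begin{tabular}{c|l}
$\pi$, $\bar\pi$, $\pi^S$ & a program, its frozen version, and the version that skips $S$\\
$R$, $R_N$ & a realization, and the Gaussian realization at width $N$\\
$\Theta(\pi,R)$, $\cost(\pi,R)$ & output and cost of a run, see \eqref{cost}\\
$r_j$, $e_j$, $y_j$ & Gram--Schmidt residual, direction, and its image, see \eqref{GS}\\
$X^\ell$, $\Xi^\ell$, $Z^\ell$ & observed variables, innovations and driver of type $\ell$\\
$\beta$, $F_w$, $G_i$ & order parameters and coordinate functions, see \eqref{tri}\\
$\bz$, $\emp^\ell(\bz)$, $\Gamma_N$ & an array, its empirical measures, and the Gaussian law on arrays\\
$H$, $\HH$ & entropy relative to $\gamma$, and its weighted sum over the types
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ABH} L.~Andreis, F.~Bassetti and C.~Hirsch. LDP for the covariance process in fully connected neural networks. arXiv preprint, May 2025.

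\bibitem{BDL} F.~Bassetti, V.~De Palma and L.~Ladelli. Large deviation principles for convolutional Bayesian neural networks. arXiv:2603.06023, 2026.

\bibitem{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem{BDG} G.~Ben Arous, A.~Dembo and A.~Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields} 120, 2001.

\bibitem{BG} G.~Ben Arous and A.~Guionnet. Large deviations for Langevin spin glass dynamics. \emph{Probab. Theory Related Fields} 102, 1995.

\bibitem{Bol} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 2014.

\bibitem{BP} B.~Bordelon and C.~Pehlevan. Self-consistent dynamical field theory of kernel evolution in wide neural networks. \emph{NeurIPS}, 2022.

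\bibitem{BC} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015.

\bibitem{CMW} M.~Celentano, A.~Montanari and Y.~Wu. The estimation error of general first order methods. \emph{COLT}, 2020.

\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299, 2016.

\bibitem{CG} A.~Cr\u aciun and D.~Ghoshdastidar. Non-singularity of the gradient descent map for neural networks with piecewise analytic activations. \emph{NeurIPS}, 2025.

\bibitem{Cs} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12, 1984.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I. North-Holland, 2001.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

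\bibitem{Han} B.~Hanin. Random neural networks in the infinite width limit as Gaussian processes. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{HW} C.~Hirsch and D.~Willhalm. Large deviations of one-hidden-layer neural networks. arXiv:2403.09310, 2024.

\bibitem{JGH} A.~Jacot, F.~Gabriel and C.~Hongler. Neural tangent kernel: convergence and generalization in neural networks. \emph{NeurIPS}, 2018.

\bibitem{LN} C.~L\'eonard and J.~Najim. An extension of Sanov's theorem: application to the Gibbs conditioning principle. \emph{Bernoulli} 8, 2002.

\bibitem{Lu} Y.~M. Lu. Householder dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles. \emph{IEEE Trans. Inform. Theory} 67, 2021.

\bibitem{MPPTT} C.~Macci, B.~Pacchiarotti, K.~Papagiannouli, G.~L. Torrisi and D.~Trevisan. Functional large deviations for wide deep neural networks with Gaussian initialization and Lipschitz activations. arXiv:2601.18276, 2026.

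\bibitem{MPT} C.~Macci, B.~Pacchiarotti and G.~L. Torrisi. Large and moderate deviations for Gaussian neural networks. \emph{J. Appl. Probab.} 63, 2026.

\bibitem{PTZ} K.~Papagiannouli, D.~Trevisan and G.~P. Zito. Beyond NNGP: large deviations and feature learning in Bayesian neural networks. arXiv:2602.22925, 2026.

\bibitem{Ree} G.~Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782, 2025.

\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{RV} C.~Rush and R.~Venkataramanan. Finite sample analysis of approximate message passing algorithms. \emph{IEEE Trans. Inform. Theory} 64, 2018.

\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.

\bibitem{Vog} Q.~Vogel. Large deviations of Gaussian neural networks with ReLU activation. arXiv preprint, 2024.

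\bibitem{Y2} G.~Yang. Tensor programs II: neural tangent kernel for any architecture. arXiv:2006.14548, 2020.

\bibitem{Y3} G.~Yang. Tensor programs III: neural matrix laws. arXiv:2009.10685, 2020.

\bibitem{YH} G.~Yang and E.~J. Hu. Tensor programs IV: feature learning in infinite-width neural networks. \emph{ICML}, 2021.

\end{thebibliography}

\end{document}
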